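\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\g}{\mathfrak g}
\newcommand{\Hk}{\mathcal H^k}
\newcommand{\T}{\mathcal T}
\newcommand{\hb}{\widehat\beta}
\newcommand{\hS}{\widehat S}
\newcommand{\eps}{\varepsilon}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\Dt}{|D_t|^{1/2}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

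\begin{document}
\title{Rectifiable Reifenberg for measures on homogeneous groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a rectifiable Reifenberg theorem for arbitrary locally finite measures on every homogeneous group, in every homogeneous dimension. Flatness is measured by stratified beta numbers, which are dominated by the metric ones. A weak bound on their square function confines the measure, apart from a controlled mass, to a compact set with uniform packing bounds and unique flat blow-ups. In parabolic space-time this gives the theorem announced by Koirala under a strictly weaker hypothesis. The result also covers all Heisenberg and Carnot groups, and extends to them the theorems of Edelen--Naber--Valtorta and Azzam--Tolsa.
\end{abstract}
\maketitle

\section{Introduction}

In this paper we ask what a bound on a Jones square function says about a measure on a homogeneous group, that is, on a nilpotent Lie group with dilations. Examples are Euclidean space, parabolic space-time, the Heisenberg groups, all other Carnot groups, and the Galilean group of the Kolmogorov equation. The flat models are the cosets of the homogeneous subgroups of a given homogeneous dimension $k$. We prove three results.

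\begin{enumerate}
\item \emph{Rectifiable Reifenberg theorem in homogeneous groups} (Theorem~\ref{thm:main}). If the square function of $\mu$ is at most $M$ outside a set of mass $\Gamma$, then all but $CM+\Gamma$ of the mass lies on a compact rectifiable set with uniform $k$-dimensional packing bounds. Nothing is assumed about the density of $\mu$, the step of the group or the type of the subgroups.

\item \emph{A stronger parabolic theorem} (Theorem~\ref{thm:parabolic}). The conclusions of Koirala's parabolic rectifiable Reifenberg theorem \cite[\S2.2]{Koi} remain true when the time error $|t-t_0|/r^2$ in the beta numbers is replaced by its square. The new square function can be uniformly small while the old one is infinite on the whole support (Example~\ref{ex:cantor}).

\item \emph{Qualitative criterion} (Corollary~\ref{cor:AT}). In any homogeneous group, a measure is rectifiable if its square function is finite, its upper density positive and its lower density finite almost everywhere.
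\end{enumerate}

\begin{remark}
\begin{enumerate}
\item The Euclidean case of Theorem~\ref{thm:main} is due to Edelen, Naber and Valtorta \cite{ENV}. The parabolic case with metric beta numbers was announced, with a Lean verification, in \cite{Koi}. We know of no earlier theorem of this kind for arbitrary measures and $k\ge2$ in a noncommutative group, even in the first Heisenberg group. Our proofs use no result from \cite{ENV} or \cite{Koi}.
\item The models need not have complementary subgroups, so there may be no graphs over them. The center of a Heisenberg group is an example. We still obtain unique tangents and the existence of the density.
\item We treat only the implication from square functions to structure. The converse statements in \cite{Koi} and its results on Ahlfors regular measures are not extended here.
\end{enumerate}
\end{remark}

\subsection{Historical background}
Beta numbers originate with Jones \cite{Jon} and David--Semmes \cite{DS}. Reifenberg's iteration \cite{Rei} was adapted to sets with holes and square-summable errors by David and Toro \cite{DT}. Azzam and Tolsa \cite{AT} derived rectifiability from a finite square function. Effective mass and packing bounds were obtained by Naber and Valtorta \cite{NV} and, for general measures, in \cite{ENV}.

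In parabolic space, the link between beta numbers and regular graphs goes back to Hofmann, Lewis and Nystr\"om \cite{HLN}. Since \cite{Koi} appeared, Hoffman, Hyde and Mourgoglou \cite{HHM} have proved a parametrization theorem of David--Toro type for vertical planes. Bortz, Gurung, Hidalgo-Palencia and Hyde \cite{BGHH} have made it regular and bi-Lipschitz, and use it for the square-function characterization in codimension one.

In Carnot groups, Li \cite{Li} introduced stratified beta numbers and solved the traveling salesman problem with them. Badger, Li and Zimmerman \cite{BLZ} went on to characterize $1$-rectifiable measures. For Ahlfors regular subsets of $\mathbb H^n$ near horizontal planes of dimension $k\le n$, uniform rectifiability is studied in \cite{Hah,FPZ,CFZ}. For vertical hyperplanes and $n\ge2$, Chousionis, Li and Young \cite{CLY} bounded the beta numbers of intrinsic Lipschitz graphs, which is the direction opposite to ours. These results neither contain Theorem~\ref{thm:main} nor follow from it. Rectifiability with general homogeneous tangents was developed by Antonelli and Merlo \cite{AM}, who proved that the density exists when the tangents are complemented.

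\subsection{Main difficulties}
\begin{enumerate}[label=(D\arabic*)]
\item \emph{No Lipschitz charts.} The projection onto a model is in general not Lipschitz for the group distance, and nearby models need not be isomorphic. Mass bounds therefore cannot come from bi-Lipschitz parametrizations, as they do in \cite{DT,ENV}.
\item \emph{Many types of models.} Subgroups of equal homogeneous dimension may have different topological dimensions, and coherence cannot be tested on a few affinely independent points.
\item \emph{Rotation of tangents.} The angles between consecutive models are only square-summable, so their convergence requires cancellation. Without charts, Rademacher's theorem cannot supply it.
\end{enumerate}

\subsection{Key ideas}
We use the iteration with holes of \cite{DT}, the treatment of excess mass of \cite{ENV}, and stopping on the angle as in \cite{DS}. The mass bound is proved by an absorption argument related to the induction on scales in \cite{NV}. Three further points address (D1)--(D3).
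\begin{enumerate}[label=(I\arabic*)]
\item \emph{Track the Jacobian only} (D1). We approximate by smooth immersed surfaces and measure them in a left-invariant Riemannian metric that depends on the scale. Every model is a minimal surface for all these metrics, because brackets raise weights. So one step of the iteration changes the Jacobian only by a quadratic error.
\item \emph{Coherence from polynomials} (D2). The normal coordinate of one model restricts to a polynomial on another. If it is small on a set of definite measure, the two models are close and have the same type.
\item \emph{Calibration to second order} (D3). The left-invariant form dual to a model need not be closed. However, its differential vanishes, for reasons of weight, on every multivector obtained by wedging a model with a vector. Stokes' theorem then bounds the mean square rotation. Almost calibrations were used for a different Euclidean Reifenberg theorem in \cite{ENVcal}. Weights of tangent multivectors define the intrinsic measure of submanifolds in \cite{MV}. For vertical curves in $\mathbb H^n$, the error term in our use of Stokes' theorem is a signed area of the kind studied in \cite{Koz,AY}.
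\end{enumerate}

\subsection*{LLM usage}
This paper was written by a large language model. Its proofs are conventional and have not been machine-checked.

\section{Decomposition for measures}

Let $\g=\bigoplus_{a\ge1}\g_a$ be a finite-dimensional real Lie algebra graded by real weights, so that $[\g_a,\g_b]\subset\g_{a+b}$. Let $a_*$ be the largest weight and $Q=\sum a\dim\g_a$. The homogeneous group $\G$ is $\g$ with the Baker--Campbell--Hausdorff product. Its identity is $0$, and $x^{-1}=-x$. The dilation $\delta_r$ is multiplication by $r^a$ on $\g_a$.

Fix an inner product for which the $\g_a$ are orthogonal, and a continuous left-invariant distance with $d(\delta_rx,\delta_ry)=r\,d(x,y)$; one exists by \cite{HS}. On bounded sets,
\begin{equation}\label{eq:metric}
|x^{-1}y|\approx|x-y|,\qquad C^{-1}|x-y|\le d(x,y)\le C|x-y|^{1/a_*}.
\end{equation}
Constants $C$ depend only on these data, and $C_\kappa$ may also depend on $\kappa$. Open balls $B(x,r)$ and the Hausdorff measure $\Hk$ refer to $d$. Measures are Borel and locally finite. The rescalings of $\mu$ are $\mu_{x,r}(A)=r^{-k}\mu(x\,\delta_rA)$. The lower and upper limits of $r^{-k}\mu(B(x,r))$ as $r\to0$ are denoted $\Theta^k_*(\mu,x)$ and $\Theta^{k,*}(\mu,x)$.

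\subsection{Models, beta numbers and graphs}
A \emph{homogeneous subgroup} is a subalgebra $H=\bigoplus_a(H\cap\g_a)$, and its homogeneous dimension is $\sum a\dim(H\cap\g_a)$. We topologize these subgroups by their orthogonal projections $P_H$. Throughout, $\T$ is a nonempty closed family of homogeneous subgroups of homogeneous dimension $k>0$, for instance all of them.

A \emph{model} is a coset $L=pH$ with $H\in\T$. Put $P_L=P_H$, and let $\vol_L$ be the left translate of Lebesgue measure on $H$. This is the volume induced on $L$ by the left-invariant Riemannian metric. For $p\in L$ we have $\vol_L(B(p,r))=v(L)r^k$, where $v(L)\approx1$ is a continuous function of $P_L$. Define
\begin{gather*}
\rho_r(y,L)=\min\Bigl\{1,\ \inf_{p\in L}|\delta_{1/r}(p^{-1}y)|\Bigr\},\\
\hb_\mu(z,r)^2=\frac1{r^k}\inf_L\int_{B(z,r)}\rho_r(y,L)^2\,d\mu(y),\qquad
\hS^R_\mu(z)=\int_0^R\hb_\mu(z,r)^2\,\frac{dr}r.
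\end{gather*}
Up to a power, this is an $L^2$ version of Li's stratified beta number, in one of the equivalent forms given in \cite[\S1]{Li}. Since $\rho_r$ is continuous in $L$, the infimum is attained and $\hb_\mu$ is Borel. If $r\le R$ then $\rho_r\le(R/r)^{a_*}\rho_R$, so
\begin{equation}\label{eq:mono}
\hb_\mu(z,r)^2\le(R/r)^{k+2a_*}\hb_\mu(z',R)^2\qquad\text{when }B(z,r)\subset B(z',R).
\end{equation}
The metric quantities $\beta_\mu$ and $S^R_\mu$ are defined with $d(y,L)/r$ in place of $\rho_r(y,L)$. By \eqref{eq:metric},
\begin{equation}\label{eq:compare}
C^{-1}\min\{1,d(y,L)/r\}^{a_*}\le\rho_r(y,L)\le C\,d(y,L)/r.
\end{equation}
In particular $\hS^R_\mu\le CS^R_\mu$.

\begin{definition}
A compact set $F$ is an \emph{$\eps$-cone set} if, for some $H\in\T$, we have $d(x^{-1}y,H)\le\eps\,d(x,y)$ for all $x,y\in F$. A measure $\sigma$ is \emph{$\T$-rectifiable} if both of the following hold.
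\begin{enumerate}
\item For $\sigma$-a.e.\ $x$ there are $H(x)\in\T$ and $c(x)\in(0,\infty)$ with $\sigma_{x,r}\rightharpoonup c(x)\vol_{H(x)}$ as $r\to0$.
\item For each $\eps>0$, countably many $\eps$-cone sets carry $\sigma$.
\end{enumerate}
\end{definition}

In a Carnot group, (1) implies $\mathcal P_k$-rectifiability in the sense of \cite{AM} and the existence of the density.

Parabolic space-time is the abelian group $\R^n\times\R$ with weights $1,2$ and distance $\max\{|x-y|,|t-s|^{1/2}\}$. Its homogeneous subgroups are \emph{horizontal}, $V\times\{0\}$ with $\dim V=k$, or \emph{vertical}, $W\times\R$ with $\dim W=k-2$. For a horizontal model,
\[
\rho_r\bigl((x,t),(x_0+V)\times\{t_0\}\bigr)^2=\min\Bigl\{1,\ \frac{\dist(x,x_0+V)^2}{r^2}+\frac{|t-t_0|^2}{r^4}\Bigr\}.
\]
We use the two classes of graphs from \cite{Koi}. A \emph{horizontal graph of slope at most $\eps$} is the graph of a map from a subset of $V$ to $V^\perp\times\R$ that is $\eps$-Lipschitz for $d$. A \emph{regular vertical graph of norm at most $\eps$} is the graph of a map $G:W\times\R\to W^\perp$ with $\operatorname{Lip}_dG+\|\Dt G\|_{\mathrm{BMO}}\le\eps$. Here $\Dt$ is the half derivative in time, and BMO is taken over $d$-balls.

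\subsection{The rectifiable Reifenberg theorem}

\begin{theorem}[Rectifiable Reifenberg in homogeneous groups]\label{thm:main}
Let $\mu$ be a measure on $\G$, and suppose that $M,\Gamma\ge0$ and
\[
\mu\bigl(B(0,1)\cap\{\hS^2_\mu>M\}\bigr)\le\Gamma.
\]
Then there is a compact set $K\subset\overline{B(0,1)}$ with the following properties.
\begin{enumerate}
\item $\mu(B(0,1)\setminus K)\le CM+\Gamma$, and $\mu(B(z,r))\ge Mr^k$ for $z\in K$ and $0<r\le1$.
\item Let $q\in\G$ and $0<r\le R\le1$. Disjoint balls $B(z_i,s_i)$ with $z_i\in K\cap B(q,R)$ and $s_i\le R$ satisfy $\sum s_i^k\le CR^k$. Consequently $\Hk(K\cap B(q,R))\le CR^k$, an $r$-separated subset of $K\cap B(q,R)$ has at most $C(R/r)^k$ points, and the $r$-neighborhood of $K$ has Lebesgue measure at most $Cr^{Q-k}$.
\item $\Hk\res K$ is $\T$-rectifiable.
\end{enumerate}
\end{theorem}

\begin{theorem}[Parabolic case]\label{thm:parabolic}
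In Theorem~\ref{thm:main}, let $\G$ be parabolic space-time. Then $K$ contains disjoint compact sets $K_H,K_V$ with
\[
\mu\bigl(B(0,1)\setminus(K_H\cup K_V)\bigr)\le C(n)M+\Gamma
\]
such that the following hold for each $\eps>0$.
\begin{enumerate}
\item Countably many horizontal graphs of slope at most $\eps$ cover $\Hk$-almost all of $K_H$.
\item Countably many regular vertical graphs of norm at most $\eps$, whose defining maps are constant outside compact sets, cover $\Hk$-almost all of $K_V$.
\end{enumerate}
The set $K_H$ is empty if $\T$ has no horizontal member, and $K_V$ is empty if $\T$ has no vertical member.
\end{theorem}

Here $\hS^2_\mu\le2S^2_\mu$. The theorem of \cite[\S2.2]{Koi} therefore follows on taking $D_H=K_H\cap B(0,1)$ and $D_V=K_V\cap B(0,1)$; for $k=n+2$ one takes $M=\Gamma=0$. As in \cite{ENV,Koi}, the term $CM$ is needed whenever $k<Q$. Indeed, $c$ times Lebesgue measure on $B(0,1)$ has $\hS^2\le Cc$ and gives no mass to $K$.

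\begin{corollary}[Qualitative criterion]\label{cor:AT}
Let $\mu$ be a measure on $\G$ with $\hS^1_\mu<\infty$, $\Theta^{k,*}(\mu,\cdot)>0$ and $\Theta^k_*(\mu,\cdot)<\infty$ $\mu$-a.e. Then $\mu\ll\Hk$, and $\mu$ is $\T$-rectifiable.
\end{corollary}

In Euclidean space this is the theorem of \cite{AT}, with the density assumptions of \cite{ENV}. For parabolic space and metric beta numbers, see \cite{Koi,BGHH}.

\subsection{Example: a measure that drifts in time}

\begin{example}\label{ex:cantor}
In $\R\times\R$ take $k=1$, so that the models are the lines $\{t=t_0\}$. For $0<a\le1$, let $\mu$ be the law of
\[
\Bigl(\sum_{j\ge1}b_j4^{-j},\ a\sum_{j\ge1}b_j32^{-j}\Bigr),
\]
where the $b_j\in\{0,1\}$ are independent fair bits. Two points whose bits first differ at place $j$ satisfy $|x-x'|\approx4^{-j}$ and $|t-t'|\approx a|x-x'|^{5/2}$.

Let $z\in\supp\mu$ and $r\le2$. Then $\mu(B(z,r))\approx r^{1/2}$, and time oscillates by at most $Car^{5/2}$ on $B(z,r)\cap\supp\mu$. This ball also contains two sets of mass $\approx r^{1/2}$ at time distance $\approx ar^{5/2}$. Hence
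\[
\beta_\mu(z,r)^2\approx r^{-3}\,ar^{5/2}\,r^{1/2}=a,\qquad \hb_\mu(z,r)^2\le Cr^{-5}\,a^2r^5\,r^{1/2}=Ca^2r^{1/2}.
\]
The measure $\mu/a$ has mass $1/a$ and satisfies our hypothesis with $M=Ca$ and $\Gamma=0$. Its metric square function is infinite on its support, so the hypothesis of \cite{Koi} holds only when $\Gamma$ is at least the total mass.
\end{example}

\section{Coherence of models}\label{sec:coherence}

Tangent spaces are identified with $\g$ by left translation. Thus the differential $D\Phi(y)$ of a map into $\G$ takes values in $\g$. For a vector-valued function $N$ and $X\in\g$ we write $XN(y)=\frac d{dt}N(y\cdot tX)|_{t=0}$. The following coordinates are standard.

\begin{lemma}\label{lem:normal}
Let $L=pH$ be a model. Each $y\in\G$ factors uniquely as $y=\pi_L(y)N_L(y)$ with $\pi_L(y)\in L$ and $N_L(y)\in H^\perp$. The vector $N_L(y)$ is a fixed polynomial in $(p^{-1}y,P_H)$, and $N_{x\delta_rL}(x\,\delta_ry)=\delta_rN_L(y)$. If $d(y,L)\le100$ and $|X|\le1$, then $|N_L(y)|\approx\rho_1(y,L)$ and
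\begin{equation}\label{eq:DN}
XN_L(y)=X-P_LX+O(|N_L(y)|),\qquad D\pi_L(y)X=P_LX+O(|N_L(y)|).
\end{equation}
\end{lemma}

\begin{proof}
The $\g_a$-component of a product $hw$ is $h_a+w_a$ plus a polynomial in components of lower weight. So the equation $hw=p^{-1}y$, with $h\in H$ and $w\in H^\perp$, is solved uniquely, weight by weight, by applying $P_H$ and $I-P_H$. Uniqueness gives the equivariance.

Clearly $\rho_1(y,L)\le|N_L(y)|$. Conversely, $N_L(y)=N_H(q^{-1}y)$ for all $q\in L$, and $|N_H(w)|\le C|w|$ on bounded sets. For \eqref{eq:DN}, translate so that $\pi_L(y)=0$. Then $y=N_L(y)$, and the differentials of $N_H$ and $\pi_H$ at $0$ are $I-P_H$ and $P_H$.
\end{proof}

Put
\[
\mathcal D_{x,r}(L,L')=|P_L-P_{L'}|+\sup_{B(x,r)}|\delta_{1/r}(N_L-N_{L'})|.
\]
Since $N_L-N_{L'}$ is a polynomial of bounded degree, $\mathcal D_{0,1}(L,L')$ controls its $C^1$ norm on every fixed ball.

\begin{lemma}\label{lem:thick}
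For each $\kappa\in(0,1]$ there is $\tau=\tau(\kappa)$, a negative power of $2$, with the following property. Let $\sigma$ be a measure on $B(0,1)$ of mass at least $\kappa$, with $\sigma(B(y,\tau))\le\tau^k$ for all $y$. If
\[
\int\bigl(\rho_1(\cdot,L)^2+\rho_1(\cdot,L')^2\bigr)\,d\sigma\le\alpha^2
\]
and $\alpha$ is small in terms of $\kappa$, then $\mathcal D_{0,1}(L,L')\le C_\kappa\alpha$.
\end{lemma}

\begin{proof}
The set where the integrand is at most $2\alpha^2/\kappa$ has mass at least $\kappa/2$. A maximal $\tau$-separated subset $Y$ of it thus has at least $\kappa\tau^{-k}/2$ points. For $y\in Y$ put $p_y=\pi_L(y)$. Then $|N_{L'}(p_y)|\le C\alpha\kappa^{-1/2}$, and $d(p_y,y)<\tau/4$ if $\alpha$ is small in terms of $\kappa$ and $\tau$. The sets $L\cap B(p_y,\tau/4)$ are disjoint, so their union $Z$ has $\vol_L(Z)\ge\kappa/C$.

Let $p$ be one of the $p_y$, write $L=pH$, and set $b=\sup_{L\cap B(p,3)}|N_{L'}|$. Note that $Z\subset B(p,3)$. The function $h\mapsto N_{L'}(ph)$ is a polynomial of bounded degree on $H$, so its gradient is $O(b)$ on bounded sets. By \eqref{eq:metric},
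\[
\sup_Z|N_{L'}|\le C\alpha\kappa^{-1/2}+C\tau b.
\]
We also have the Remez-type inequality $b\le R_\kappa\sup_Z|N_{L'}|$, with $R_\kappa$ independent of $\tau$. Indeed, if no such constant existed, a limit of normalized polynomials would be a nonzero polynomial vanishing on a set of positive measure. Choose $\tau$ so that $CR_\kappa\tau\le1/2$. Then $b\le C_\kappa\alpha$.

Write $L'=p'H'$ with $p'=\pi_{L'}(p)$, so that $|p-p'|\le Cb$. For unit $X\in H$ we have $|XN_{L'}(p)|\le Cb$, and \eqref{eq:DN} gives $|(I-P_{H'})P_H|\le Cb<1$. Hence $P_{H'}$ maps each $H\cap\g_a$ injectively into $H'\cap\g_a$. As the homogeneous dimensions agree, these spaces have equal dimensions for every $a$. It follows that $|P_H-P_{H'}|\le Cb$. The polynomial dependence in Lemma~\ref{lem:normal} now gives $\mathcal D_{0,1}(L,L')\le Cb$.
\end{proof}

Fix a measure $\nu$. A ball $B(x,r)$ is \emph{$\kappa$-thick} if some measure $\sigma\le\nu\res B(x,r)$ has mass at least $\kappa r^k$ and satisfies $\sigma(B(y,\tau r))\le(\tau r)^k$ for all $y$, where $\tau=\tau(\kappa)$. Let $r_j=2^{-j}$, choose a model $L_j(x)$ attaining $\hb_\nu(x,32r_j)$, and put
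\[
P_j(x)=P_{L_j(x)},\qquad e_j(x)=\hb_\nu(x,128r_j).
\]
By \eqref{eq:mono}, $\sum_{j\ge i}e_j(x)^2\le C\hS_\nu^{256r_i}(x)$.

Let $d(x,y)\le30r_j$ and $i\in\{j-1,j\}$. Then $B(x,r_j)\subset B(y,32r_i)\subset B(x,128r_j)$. So if $B(x,r_j)$ is $\kappa$-thick and $e_j(x)$ is small in terms of $\kappa$, Lemma~\ref{lem:thick} gives
\begin{equation}\label{eq:coh}
\mathcal D_{x,r_j}(L_j(x),L_i(y))\le C_\kappa e_j(x).
\end{equation}
For $d(x,y)\le30r_j$ and $0<\eta\le1$, \eqref{eq:compare} gives
\begin{equation}\label{eq:far}
d(y,L_j(x))>\eta r_j\ \Longrightarrow\ \nu(B(y,\eta r_j/2))\le C\eta^{-2a_*}\hb_\nu(x,32r_j)^2r_j^k.
\end{equation}

Finally, fix $\varphi\in C_c^\infty(B(0,7);[0,1])$ equal to $1$ on $B(0,6)$. Given a bounded set $Y$, order a maximal $r_j$-separated subset of it. For $z$ in this subset put $\varphi_z(y)=\varphi(\delta_{1/r_j}(z^{-1}y))$ and $\psi_z=\varphi_z\prod_{z'<z}(1-\varphi_{z'})$. We call $\{\psi_z\}$ a \emph{partition for $Y$ at scale $r_j$}. These functions have bounded overlap, their derivatives are bounded after rescaling, and their sum is $1$ on the $5r_j$-neighborhood of $Y$.

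\section{Area and tilt estimates}

Fix a unit $m$-vector $\xi_*$ spanning a subgroup in $\T$, and let $\omega$ be the left-invariant $m$-form $\omega(\xi)=\langle\xi,\xi_*\rangle$. Dilations are self-adjoint and $\delta_r\xi_*=r^k\xi_*$. Hence
\begin{equation}\label{eq:weight}
\delta_r^*\omega=r^k\omega,\qquad\delta_r^*d\omega=r^kd\omega.
\end{equation}
For a nonzero simple $m$-vector $\xi$, let $P_\xi$ be the orthogonal projection onto its span, and put $[\xi]_r=r^k\delta_{1/r}\xi$. Thus $\omega([\xi]_r)=\omega(\xi)$, and $[\xi]_r=\xi$ if $\xi$ spans a subgroup in $\T$. We say that $(y,\xi)$ is \emph{$\alpha$-close to $L$ at scale $r$} if
\[
|\delta_{1/r}N_L(y)|+|P_{[\xi]_r}-P_L|\le\alpha.
\]

\begin{lemma}[One step]\label{lem:step}
Let $\xi$ be a unit simple $m$-vector, and let $\alpha$ be small.
\begin{enumerate}
\item If $(y,\xi)$ is $\alpha$-close to $L$ at scale $1$, then it is $C\alpha$-close to $L$ at scale $1/2$, and $|[\xi]_{1/2}|=1+O(\alpha^2)$.
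\item Let $N=\sum\psi_iN_{L_i}$. Assume that the number of terms is bounded, that the $\psi_i$ and their first derivatives are bounded at $y$, and that $(y,\xi)$ is $\alpha$-close to each $L_i$ at scale $1$. For $0\le t\le1$ put $\Phi_t(w)=w\cdot(-tN(w))$ and $\xi^t=D\Phi_t(y)\xi$. Then
\[
|N(y)|+|\xi^t-\xi|\le C\alpha,\qquad\bigl||\xi^t|-1\bigr|+|d\omega(N(y)\wedge\xi^t)|\le C\alpha^2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T$ be the span of $\xi$. Let $H$ be the subgroup of $L$ in (1), or of one of the $L_i$ in (2). Choose a unit $m$-vector $\xi_H$ spanning $H$ with $|\xi-\xi_H|\le C\alpha$.

(1) The space $T$ is the graph of a linear map $A:H\to H^\perp$ with $|A|\le C\alpha$. Thus $\xi=c\,\Lambda^m(I+A)\xi_H$, where $c=\det(I+A^*A)^{-1/2}=1+O(\alpha^2)$. Then $[\xi]_{1/2}=c\,\Lambda^m(I+A')\xi_H$ with $A'=\delta_2A\delta_2^{-1}$. Since $A'$ also maps $H$ to $H^\perp$ and $|A'|\le C\alpha$, both claims follow.

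(2) Let $X\in T$ be a unit vector. The vectors $N_{L_i}(y)$ and $XN_{L_i}(y)$ are $O(\alpha)$, by \eqref{eq:DN}, and $P_{L_i}$ annihilates them. Since $|P_\xi-P_{L_i}|\le\alpha$, we have at $y$
\[
|N|+|XN|\le C\alpha,\qquad|P_\xi XN|\le C\alpha^2.
\]
Differentiating $\Phi_t(y)^{-1}\Phi_t(y\cdot sX)=tN(y)\cdot sX\cdot(-tN(y\cdot sX))$ at $s=0$ gives
\[
D\Phi_t(y)X=X+t[N,X]-t\,XN+O(\alpha^2).
\]
Hence $|\xi^t-\xi|\le C\alpha$, and
\[
|\xi^t|=1+t\tr(P_\xi\ad_N)+O(\alpha^2)=1+t\tr(P_H\ad_N)+O(\alpha^2).
\]
The map $P_H\ad_N$ strictly raises weights, so its trace is zero.

If $Y\in\g_a$, then $\delta_r(Y\wedge\xi_H)=r^{k+a}Y\wedge\xi_H$. By \eqref{eq:weight}, $d\omega(Y\wedge\xi_H)=0$. Therefore $d\omega(N\wedge\xi^t)=d\omega(N\wedge(\xi^t-\xi_H))=O(\alpha^2)$.
\end{proof}

\begin{proposition}[Area and tilt]\label{prop:tree}
Let $0<\kappa\le1$ and $0<\eta\le1/100$, and let $\eps\ge0$ be small in terms of $\kappa$ and $\eta$. Let $\nu$ be a measure and $X\subset B(0,1)$ a finite set. For $x\in X$ let $j(x)\ge0$ be an integer, and let $s_x\in[r_{j(x)}/4,r_{j(x)}]$. Assume that the balls $B(x,s_x)$ are disjoint and contained in $B(0,R)$, and that for each $x\in X$:
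\begin{enumerate}[label=(\alph*)]
\item $\sum_{j=0}^{j(x)}e_j(x)^2\le\eps^2$;
\item for $0\le j\le j(x)$, the ball $B(x,r_j)$ is $\kappa$-thick and $d(x,L_j(x))\le\eta r_j$.
\end{enumerate}
Then, with $L_*=L_0(0)$ and $L_x=L_{j(x)}(x)$,
\begin{align}
\sum_{x\in X}v(L_x)s_x^k&\le(1+C\eta)\vol_{L_*}(B(0,R+\eta)),\label{eq:area}\\
\sum_{x\in X}|P_{L_x}-P_{L_*}|^2s_x^k&\le C_\kappa\eps^2.\label{eq:tilt}
\end{align}
\end{proposition}

\begin{proof}
Let $X_j=\{x\in X:j(x)\ge j\}$ and $J=\max j(x)$. For $1\le j\le J$ take a partition $\{\psi_{j,z}\}$ for $X_j$ at scale $r_j$, and put
\[
N_j=\sum_z\psi_{j,z}N_{L_j(z)},\qquad\Phi_j(y)=y\cdot(-N_j(y)),\qquad f_j=\Phi_j\circ\dots\circ\Phi_1|_{L_*}.
\]
Let $f_0$ be the inclusion of $L_*$, and let $\xi_*$ span the subgroup of $L_*$. For $u\in L_*$ write $y_j=f_j(u)$ and $\xi_j=Df_j(u)\xi_*$. We say that $u$ is \emph{active at step $j\ge1$, with witness $x$}, if $x\in X_j$ and $y_{j-1}\in B(x,7r_j)$. If $u$ is not active at step $j$, then $\Phi_j$ is the identity near $y_{j-1}$.

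\emph{Step 1: the surfaces follow the models.} We claim that $\xi_j\ne0$, that
\begin{equation}\label{eq:move}
d(y_j,y_{j-1})\le\eta r_j\qquad(j\ge1),
\end{equation}
and that, for some $C_1=C_1(\kappa)$,
\begin{equation}\label{eq:close}
x\in X_j,\ y_j\in B(x,4r_j)\ \Longrightarrow\ (y_j,\xi_j)\text{ is $C_1e_j(x)$-close to $L_j(x)$ at scale }r_j.
\end{equation}
For $j=0$, \eqref{eq:close} follows from \eqref{eq:coh}. Assume the claims for $j-1$, and let $u$ be active at step $j$ with witness $x$. Then $y_{j-1}\in B(x,4r_{j-1})$, and only points $z$ with $d(x,z)<14r_j$ contribute to $N_j$ near $y_{j-1}$. By \eqref{eq:close} for $j-1$, Lemma~\ref{lem:step}(1) and \eqref{eq:coh}, the pair $(y_{j-1},\xi_{j-1})$ is $\alpha_j(x)$-close at scale $r_j$ to $L_j(x)$ and to all these $L_j(z)$, where
\[
\alpha_j(x)=CC_1e_{j-1}(x)+C_\kappa e_j(x).
\]
For small $\eps$, Lemma~\ref{lem:step}(2) and \eqref{eq:metric} give $\xi_j\ne0$ and \eqref{eq:move}.

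Now let $x\in X_j$ and $y_j\in B(x,4r_j)$. Then $y_{j-1}\in B(x,5r_j)$, where $\sum_z\psi_{j,z}=1$. Rescale so that $r_j=1$, and put $L=L_j(x)$. By \eqref{eq:coh}, the function $N_j-N_L=\sum_z\psi_{j,z}(N_{L_j(z)}-N_L)$ and its first derivatives are at most $C_\kappa e_j(x)$ at $y_{j-1}$. Since $\pi_L(y)=y\cdot(-N_L(y))$, the values and differentials of $\Phi_j$ and $\pi_L$ at $y_{j-1}$ differ by at most $C_\kappa e_j(x)$. The map $\pi_L$ takes values in $L$, and $|D\pi_L\xi_{j-1}|\ge|\xi_{j-1}|/2$ by \eqref{eq:DN}. This proves \eqref{eq:close} with a constant independent of $C_1$. The induction closes if we fix $C_1$ first and then take $\eps$ small.

\emph{Step 2: the Jacobian.} By \eqref{eq:move}, a witness at one step is a witness at all earlier steps. Let $n(u)$ be the last step at which $u$ is active, or $0$ if there is none. A witness $x$ at that step satisfies $\sum_{j=1}^{n(u)}\alpha_j(x)^2\le C_\kappa\eps^2$. By both parts of Lemma~\ref{lem:step},
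\[
|[\xi_j]_{r_j}|=\bigl(1+O(\alpha_j(x)^2)\bigr)\,|[\xi_{j-1}]_{r_{j-1}}|\qquad(1\le j\le n(u)).
\]
Multiplying, we obtain
\begin{equation}\label{eq:jac}
\bigl||[\xi_j]_{r_j}|-1\bigr|\le C_\kappa\eps^2\qquad(0\le j\le n(u)).
\end{equation}
The same lemma shows that the projection onto the span of $[\xi_j]_{r_j}$ changes by at most $C_\kappa\eps$ at each active step.

\emph{Step 3: calibration.} Put $\zeta(u)=[\xi_{n(u)}]_{r_{n(u)}}$. Since $\xi_J=\xi_{n(u)}$, we have $f_J^*\omega=\langle\zeta,\xi_*\rangle\,d\vol_{L_*}$. The homotopy $y_{j-1}\cdot(-tN_j(y_{j-1}))$ from $f_{j-1}$ to $f_j$ is stationary outside a compact subset of $U=L_*\cap B(0,5)$. Its velocity is $-N_j$; let $\xi_j^t$ be its tangent $m$-vector. By Stokes' theorem and \eqref{eq:weight},
\[
\Bigl|\int_U(f_j^*\omega-f_{j-1}^*\omega)\Bigr|\le\int_U\int_0^1\bigl|d\omega(\delta_{1/r_j}N_j\wedge[\xi_j^t]_{r_j})\bigr|\,dt\,d\vol_{L_*}.
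\]
The integrand vanishes if $j>n(u)$. Otherwise it is at most $C\alpha_j(x)^2$, with $x$ as in Step 2, by Lemma~\ref{lem:step} and \eqref{eq:jac}. Summing over $j$ gives $|\int_U(\langle\zeta,\xi_*\rangle-1)\,d\vol_{L_*}|\le C_\kappa\eps^2$. Together with \eqref{eq:jac}, this yields
\begin{equation}\label{eq:excess}
\int_U|\zeta-\xi_*|^2\,d\vol_{L_*}=\int_U\bigl(|\zeta|^2+1-2\langle\zeta,\xi_*\rangle\bigr)\,d\vol_{L_*}\le C_\kappa\eps^2.
\end{equation}

\emph{Step 4: the surfaces cover the models.} Let $x\in X_j$ and $L=L_j(x)$, and pick $p\in L$ with $d(x,p)\le\eta r_j$. On $\Omega=f_j^{-1}(B(x,4r_j))$ consider $g=\pi_L\circ f_j$. By \eqref{eq:close} and \eqref{eq:DN}, $g$ is a local diffeomorphism into $L$, and $d(g,f_j)\le\eta r_j$. Its Jacobian is $|D\pi_L\xi_j|=|[D\pi_L\xi_j]_{r_j}|$. Since $n(u)\ge j$ on $\Omega$, rescaling and using \eqref{eq:DN} and \eqref{eq:jac} bounds this Jacobian by $1+\eta$.

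We claim that $g(\Omega)$ contains $W=L\cap B(p,3r_j)$. Dilations about $p$ show that $W$ is connected. The set $g(\Omega)\cap W$ is open in $W$. It is also closed in $W$, because $g(u)\in W$ forces $d(f_j(u),x)\le(3+2\eta)r_j$, and this condition defines a compact subset of $\Omega$. It remains to see that it is nonempty. For $j=0$, take $u=\pi_{L_*}(p)$ and use \eqref{eq:coh}. For $j\ge1$, the claim for $j-1$ provides $u$ with $d(y_{j-1},x)\le2\eta r_{j-1}$. Then $d(y_j,x)\le5\eta r_j$, so $u\in\Omega$ and $g(u)\in W$.

\emph{Step 5: conclusion.} Let $x\in X$ and $j=j(x)$. For $s_x/2\le t\le s_x$ put $U_x(t)=f_j^{-1}(B(x,t))$. By Step 4, $g(U_x(t))\supset L_x\cap B(p,t-2\eta r_j)$. The area formula gives
\begin{equation}\label{eq:leaf}
(1+\eta)\vol_{L_*}(U_x(t))\ge v(L_x)(t-2\eta r_j)^k.
\end{equation}
Take $t=s_x-\eta r_j$. By \eqref{eq:move}, $f_J$ maps $U_x(t)$ into $B(x,s_x)$. So these sets are disjoint and lie in $B(0,R+\eta)$. Since $t-2\eta r_j\ge(1-12\eta)s_x$, we obtain \eqref{eq:area}.

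The smaller sets $U_x(s_x/2)$ lie in $U$ and have volume at least $s_x^k/C$, by \eqref{eq:leaf}. Let $u\in U_x(s_x/2)$. Then $y_i\in B(x,3s_x/4)$ for all $i\ge j$. A witness at a step $i>j$ differs from $x$, so it lies outside $B(x,s_x)$. This forces $7r_i>s_x/4\ge r_j/16$. Thus $j\le n(u)\le j+6$. By \eqref{eq:close} and the end of Step 2, $|P_{\zeta(u)}-P_{L_x}|\le C_\kappa\eps$. Hence
\[
|P_{L_x}-P_{L_*}|\le C|\zeta(u)-\xi_*|+C_\kappa\eps.
\]
Square this, integrate over $U_x(s_x/2)$ and sum over $x$. Then \eqref{eq:excess} gives \eqref{eq:tilt}.
\end{proof}

\section{The mass bound}

The next proposition gives both the remainder estimate and the packing estimate. Its proof relies on the fact that the constant in \eqref{eq:area} does not depend on $\kappa$.

\begin{proposition}\label{prop:mass}
Let $\nu$ be a finite measure and $R>0$. Suppose that for $\nu$-a.e.\ $x$ we have $\hS^R_\nu(x)\le1$, and $\nu(B(x,r))\le r^k$ for some $r=r(x)\in(0,R]$. Then $\nu(B(q,2R))\le CR^k$ for all $q\in\G$.
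\end{proposition}

\begin{proof}
We treat $\nu$ as an outer measure and rescale so that $R=256$. The points of $B(q,2R)$ with $r(x)\ge1$ are covered by boundedly many unit balls of bounded mass. Almost every other point satisfies $\nu(B(x,r_i))\le2^kr_i^k$ for some $i\ge0$. Fix $J$, and let $i(x)$ be the largest such $i\le J$, when there is one. Put $E_j=\{x:i(x)\ge j\}$ and
\[
A=\sup_{j\ge0,\ q\in\G}r_j^{-k}\nu(E_j\cap B(q,r_j))<\infty.
\]
It suffices to bound $A$ independently of $J$. Let $\eta=1/100$, let $\kappa$ be a small constant chosen below, and suppose that $A$ is large in terms of $\kappa$.

Choose $j_0,q_0$ for which the ratio exceeds $A/2$. Replace $\nu$ by $A^{-1}(\nu\res E_{j_0})_{q_0,r_{j_0}}$, transport the sets $E_j$, and shift the indices by $j_0$. Now $\nu$ is concentrated on $E_0$, and
\begin{gather*}
\nu(B(0,1))>\tfrac12,\qquad\nu(E_j\cap B(q,r_j))\le r_j^k\quad(j\ge0,\ q\in\G),\\
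\nu(B(x,r_{i(x)}))\le2^kA^{-1}r_{i(x)}^k\quad(x\in E_0),\qquad\sum_{j\ge0}e_j^2\le C/A\quad\nu\text{-a.e.}
\end{gather*}

Call $(x,j)$ \emph{heavy} if $\nu(E_j\cap B(x,r_j))\ge2\kappa r_j^k$, and \emph{light} otherwise. If $(x,j)$ is heavy, then $B(x,r_j)$ is $\kappa$-thick. To see this, write $\tau(\kappa)=2^{-t}$. The set $B(x,r_j)\cap E_j\setminus E_{j+t}$ is covered by $C_\kappa$ balls of radius $r_{j+t}$ centered in it, each of mass at most $2^kr_j^k/A$. So $\sigma=\nu\res(E_{j+t}\cap B(x,r_j))$ has the required properties when $A$ is large.

Let $F_j$ be the set of $x\in B(0,1)$ such that $(x,j)$ is heavy and $d(x,L_j(x))>\eta r_j$. Let $Y_j$ be a maximal $\eta r_j/2$-separated subset of $F_j$. By \eqref{eq:far}, heaviness and \eqref{eq:mono},
\[
\nu(F_j)\le C\sum_{x\in Y_j}\hb_\nu(x,32r_j)^2r_j^k\le\frac C\kappa\sum_{x\in Y_j}\int_{B(x,r_j)}e_j^2\,d\nu\le\frac C\kappa\int_{B(0,2)}e_j^2\,d\nu.
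\]
Since $\nu(B(0,2))\le C$, we get $\sum_j\nu(F_j)\le C/(\kappa A)\le1/4$. Let $E$ be the set of points of $B(0,1)\cap E_0\setminus\bigcup F_j$ at which $\sum e_j^2\le C/A$. Then $\nu(E)\ge1/4$.

For $x\in E$ let $l(x)$ be the first $j\ge0$ for which $(x,j)$ is light. As $2^k/A<2\kappa$, we have $l(x)\le i(x)$. Select points of $E$ one at a time, always taking a point with least $l$ outside the balls $B(x,r_{l(x)})$ already selected. This produces a finite set $X$ for which the balls $B(x,r_{l(x)}/2)$ are disjoint. Each $y\in E$ lies in a selected ball with $l(x)\le l(y)\le i(y)$, and so $y\in E_{l(x)}$. Therefore
\[
\frac14\le\sum_{x\in X}\nu(E_{l(x)}\cap B(x,r_{l(x)}))\le2\kappa\sum_{x\in X}r_{l(x)}^k.
\]
Boundedly many $x\in X$ have $l(x)=0$. Proposition~\ref{prop:tree} applies to the others, with $j(x)=l(x)-1$ and $s_x=r_{l(x)}/2$, inside $B(0,2)$. By \eqref{eq:area}, the last sum is at most a constant $C_0$ independent of $\kappa$. Choosing $\kappa<1/(8C_0)$ gives a contradiction.
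\end{proof}

\section{Tangents and densities}

If $\limsup_{r\to0}\sigma(B(x,2r))/\sigma(B(x,r))<\infty$ for $\sigma$-a.e.\ $x$, then the Vitali covering theorem for closed balls and the Lebesgue differentiation theorem hold for $\sigma$ \cite[\S3.4]{HKST}. This applies to the measure in the next statement.

\begin{proposition}\label{prop:tangent}
Let $\sigma$ be a finite measure with $\sigma(B(y,r))\le r^k$ for all balls. Suppose that $\Theta^k_*(\sigma,\cdot)>0$ and $\hS^1_\sigma<\infty$ $\sigma$-a.e. Then $\sigma$ is $\T$-rectifiable.
\end{proposition}

\begin{proof}
We use the notation of Section~\ref{sec:coherence} with $\nu=\sigma$. By Egorov's theorem, $\sigma$ is carried by countably many compact sets $F$, called \emph{pieces}, such that for some $\kappa=\kappa(F)>0$
\begin{equation}\label{eq:piece}
\sigma(B(x,r))\ge\kappa r^k\quad(x\in F,\ r\le1),\qquad\eps_i^2:=\sup_F\sum_{j\ge i}e_j^2\longrightarrow0.
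\end{equation}
We may \emph{refine} a piece, that is, replace it by countably many compact subsets covering almost all of it. Balls of radius at most $1$ centered on $F$ are $\kappa$-thick. By \eqref{eq:far},
\begin{equation}\label{eq:flat}
d(y,L_j(x))=o(r_j)\quad\text{uniformly for }x,y\in F\text{ with }d(x,y)\le r_j.
\end{equation}
So for any $\eta$, all large $i$ and all $z\in F$, Proposition~\ref{prop:tree} applies with $\eps=\eps_i$ after rescaling $B(z,r_i)$ to $B(0,1)$. It applies to every finite, and hence every countable, disjoint family of balls with centers in $F\cap B(z,r_i)$ and radii at most $r_i$.

\emph{Step 1: the models converge.} Fix $\alpha>0$. Let $Y$ be the set of $x\in F\cap B(z,r_i)$ such that $|P_{j(x)}(x)-P_i(z)|>\alpha$ for some $j(x)\ge i$. Apply the $5r$-covering lemma to the balls $B(x,r_{j(x)})$, and then \eqref{eq:tilt}. This bounds the outer measure of $Y$ by $C_\kappa\alpha^{-2}\eps_i^2r_i^k$.

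By \eqref{eq:piece}, at most $C_\kappa\sigma(\G)r_i^{-k}$ balls $B(z,r_i)$ with $z\in F$ are needed to cover $F$. Hence the set of $x\in F$ with $\limsup_{j,j'\to\infty}|P_j(x)-P_{j'}(x)|>2\alpha$ has outer measure at most $C_\kappa\sigma(\G)\alpha^{-2}\eps_i^2$ for all large $i$. It is therefore null. Since $\T$ is closed, $P_j(x)\to P_{H(x)}$ with $H(x)\in\T$ for almost every $x\in F$.

By \eqref{eq:coh}, $P_j$ is within $C_\kappa\eps_j$ of a simple Borel function on $F$. So Egorov's theorem applies, and after refining, the convergence is uniform on $F$. By \eqref{eq:coh} again, $H(\cdot)$ is then continuous on $F$.

\emph{Step 2: the cone condition.} Let $x,y\in F$ with $r_{j+1}<d(x,y)\le r_j$. Rescale so that $x=0$ and $r_j=1$. By \eqref{eq:flat}, there are $p,p'\in L_j(x)$ at distance $o(1)$ from $0$ and $y$. Then $p^{-1}p'$ lies in the subgroup of $L_j(x)$, and $|p^{-1}p'-y|=o(1)$. By Step 1 and \eqref{eq:metric}, in the original scale,
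\begin{equation}\label{eq:cone}
d(x^{-1}y,H(x))=o(d(x,y))\quad\text{uniformly for }x,y\in F.
\end{equation}
As $H(\cdot)$ is continuous, $F$ is a finite union of $\eps$-cone sets for every $\eps>0$.

\emph{Step 3: the density exists.} By Lusin's theorem we may assume that $\theta=\Theta^k_*(\sigma,\cdot)$ is continuous on $F$. Fix $z\in F$ and $0<\eta\le1/100$, and let $R\in(r_{i+1},r_i]$ be small. By Vitali's theorem, almost all of $F\cap B(z,R)$ is covered by disjoint closed balls contained in $B(z,R)$, with centers $x\in F$, radii $s_x\le r_i$ and masses at most $(1+\eta)\theta(x)s_x^k$.

As $R\to0$, we have $\theta(x)\to\theta(z)$ and $v(L_x)/v(L_i(z))\to1$ uniformly, and $d(z,L_i(z))=o(R)$. So \eqref{eq:area} gives
\[
\sigma(F\cap B(z,R))\le(1+C\eta+o(1))\,\theta(z)R^k.
\]
For almost every $z\in F$ we also have $\sigma(B(z,R)\setminus F)=o(R^k)$. At such points, $\Theta^{k,*}(\sigma,z)=\theta(z)$.

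\emph{Step 4: the blow-ups.} After refining, $r^{-k}\sigma(B(x,r))\to\theta(x)$ uniformly on $F$. Let $z\in F$ satisfy $\sigma(B(z,r)\setminus F)=o(r^k)$, and let $\lambda$ be a subsequential weak limit of $\sigma_{z,r}$ as $r\to0$. Then $0\in\supp\lambda$, and every $y\in\supp\lambda$ is a limit of rescaled points of $F$. Hence $y\in H(z)$ by \eqref{eq:cone}, and $\lambda(B(y,t))=\theta(z)t^k$ for all $t>0$.

Differentiation with respect to the doubling measure $\vol_{H(z)}$ now gives $\lambda=c\vol_{H(z)}\res\supp\lambda$, with $c=\theta(z)/v(H(z))$. Since $\lambda(B(0,t))=c\vol_{H(z)}(B(0,t))$ for all $t$, we conclude that $\lambda=c\vol_{H(z)}$. The limit does not depend on the subsequence, which completes the proof.
\end{proof}

\section{Proof of the decomposition}

We use the density theorems of \cite[2.10.19]{Fed}. For a measure $\lambda$, a Borel set $A$ and $t>0$,
\begin{equation}\label{eq:fed}
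\begin{aligned}
\Theta^{k,*}(\lambda,\cdot)\ge t\text{ on }A\ &\Longrightarrow\ t\,\Hk(A)\le C\lambda(A),\\
\Theta^{k,*}(\lambda,\cdot)\le t\text{ on }A\ &\Longrightarrow\ \lambda(A)\le Ct\,\Hk(A).
\end{aligned}
\end{equation}
By the first implication, $\Theta^{k,*}(\lambda,\cdot)<\infty$ $\Hk$-a.e., and $\lambda\res A^c$ has density zero at $\Hk$-a.e.\ point of $A$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $E=B(0,1)\cap\{\hS^2_\mu\le M\}$. Suppose first that $M=0$. If $E$ is empty, take $K=\emptyset$. If $z\in E$, then $\hb_\mu(z,r)=0$ for some $r>1+d(0,z)$. So a single model $L$ carries $\mu\res B(0,1)$, and $K=L\cap\overline{B(0,1)}$ has all the required properties.

Now let $M>0$ and $\nu=M^{-1}\mu\res E$. Then $\hS^2_\nu\le1$ $\nu$-a.e. Define
\[
K=\{x:\nu(B(x,r))\ge r^k\text{ for all }0<r\le1\}.
\]
This is a closed subset of $\overline{B(0,1)}$. Proposition~\ref{prop:mass}, applied to $\nu\res K^c$ with $R=1$, gives $\nu(K^c)\le C$. This proves (1).

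For balls as in (2), put $B_i=B(z_i,s_i/2)$ and
\[
\nu'=\sum_i\frac{(s_i/2)^k}{\nu(B_i)}\,\nu\res B_i\le\nu.
\]
If $y\in B_i$, then $B(y,s_i/2)\subset B(z_i,s_i)$, so $\nu'(B(y,s_i/2))\le(s_i/2)^k$. By Proposition~\ref{prop:mass},
\[
\sum_i(s_i/2)^k=\nu'(B(q,2R))\le CR^k.
\]
The other bounds in (2) follow by taking the centers to be a maximal separated set.

By (2) and \eqref{eq:fed}, for a small constant $c>0$ the measure $\sigma=c\,\Hk\res K$ satisfies $\sigma\le\nu$ and $\sigma(B(y,r))\le r^k$ for all balls. In particular $\hS^1_\sigma\le1$ $\sigma$-a.e. The sets $K_t=K\cap\{\Theta^{k,*}(\nu,\cdot)\le t\}$, $t\in\mathbb N$, cover $\Hk$-almost all of $K$. At $\Hk$-a.e.\ point of $K_t$, the measure $\nu\res K_t^c$ has density zero, so $\nu\res K_t$ has lower density at least $1$. Since $\nu\res K_t\le Ct\,\sigma$ by \eqref{eq:fed}, we get $\Theta^k_*(\sigma,\cdot)>0$ $\sigma$-a.e. Proposition~\ref{prop:tangent} gives (3).
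\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:AT}]
The sets $E_t=\{\hS^1_\mu\le t,\ \Theta^k_*(\mu,\cdot)<t\}$, $t\in\mathbb N$, carry $\mu$. For $R\le1$, Proposition~\ref{prop:mass} applies to $t^{-1}\mu\res(E_t\cap B(q,R))$ and gives $\mu(E_t\cap B(q,R))\le CtR^k$. Hence $\mu\ll\Hk$.

Let $F$ be a Borel set with $\mu(F)>0$. After shrinking it, we may assume that $\Theta^{k,*}(\mu,\cdot)>a>0$ on $F$ and that $\hS^r_\mu\to0$ uniformly on $F$ as $r\to0$. The measure $\mu\res F^c$ has density zero at $\mu$-a.e.\ point of $F$. So there are arbitrarily small balls with $\mu(F\cap B(z,r))>ar^k$. Apply Theorem~\ref{thm:main} to $(\mu\res F)_{z,r}$, with $\Gamma=0$ and $M=a/(2C)$. Scaling back, we find a compact set $K$ such that $\Hk\res K$ is finite and $\T$-rectifiable, and $\mu(F\cap K)>0$.

By exhaustion, countably many such sets $K$ carry $\mu$. This gives the covering by cone sets. On each $K$ write $\mu\res K=h\,\Hk\res K$. At $\mu$-a.e.\ $x\in K$, we have $0<h(x)<\infty$, $x$ is a Lebesgue point of $h$, and $\mu\res K^c$ has density zero. At almost all such points, $\mu_{x,r}$ converges to $h(x)$ times the blow-up of $\Hk\res K$.
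\end{proof}

\section{Regular graphs in space-time}

\begin{proof}[Proof of Theorem~\ref{thm:parabolic}]
If $M=0$, then $K$ lies in one model and there is nothing to prove. Let $M>0$. The proof of Proposition~\ref{prop:tangent} covers $\Hk$-almost all of $K$ by pieces on which $H(\cdot)$ is continuous. After splitting them, we may assume that on each piece $H(\cdot)$ is always horizontal or always vertical.

If $\T$ contains only one type, take $K$ as the corresponding set and leave the other empty. Otherwise let $K'$ be the union of the vertical pieces. Choose compact sets $K_V\subset K'$ and $K_H\subset K\setminus K'$ with $\mu(K\setminus(K_H\cup K_V))\le M$. It remains to cover each piece $F$ by graphs of its type.

Fix a small $\alpha>0$. On an $\alpha$-cone set with axis $H$ we have $(1-\alpha)d(x,y)\le d(P_Hx,P_Hy)$. Such a set is therefore a graph over a subset of $H$, with Lipschitz constant at most $\alpha/(1-\alpha)$. This settles the horizontal pieces.

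Let $F$ be vertical. Split it into finitely many small compact parts, and rescale each of them by a power of $2$; this does not change $\kappa$. We may then assume that $0\in F\subset B(0,1)$, that $F$ is an $\alpha$-cone set with axis $H=W\times\R$, and that for $x\in F$ and $j\ge0$,
\[
\sum_{i\ge0}e_i(x)^2\le\alpha^2,\qquad|P_j(x)-P_H|\le\alpha,\qquad d(x,L_j(x))\le\alpha r_j.
\]
Thus $F$ is the graph of a map $g:D\to W^\perp$, where $D=P_HF$. For $x\in F$ and $p=P_Hx$, write $e_j(p)=e_j(x)$. The model $L_j(x)$ is the graph of a time-independent affine map $A_{j,p}$, with $|\nabla A_{j,p}|\le C\alpha$ and $|A_{j,p}(p)-g(p)|\le C\alpha r_j$. If $q\in D$, $d(p,q)\le21r_j$ and $i\in\{j-1,j\}$ is nonnegative, then \eqref{eq:coh} gives
\begin{equation}\label{eq:affine}
|A_{i,q}-A_{j,p}|+r_j|\nabla(A_{i,q}-A_{j,p})|\le C_\kappa e_j(p)r_j\quad\text{on }H\cap B(p,7r_j).
\end{equation}

\emph{Step 1: the extension.} From now on balls are taken in $H$, with variables $(w,t)$. Let $\{\psi_{j,q}\}$ be a partition for $D$ at scale $r_j$. Put $G_{-1}=0$ and
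\[
\Delta_j=\sum_q\psi_{j,q}(A_{j,q}-G_{j-1}),\qquad G_j=G_{j-1}+\Delta_j.
\]
Then $G_j=\sum_q\psi_{j,q}A_{j,q}$ on the $5r_j$-neighborhood of $D$. Hence for $j\ge1$,
\[
\Delta_j=\sum_{q,q'}\psi_{j,q}\psi_{j-1,q'}(A_{j,q}-A_{j-1,q'}).
\]
Let $a_j=\max_{l+l'\le2}r_j^{l+2l'-1}|\nabla_w^l\partial_t^{l'}\Delta_j|$. We have $a_0\le C\alpha$. If $p\in D$ is nearest to $u\in H$, then \eqref{eq:affine} gives $a_j(u)\le C_\kappa e_j(p)$ for all $j\ge1$. Therefore
\begin{equation}\label{eq:atoms}
\sum_{j\ge0}a_j(u)^2\le C_\kappa\alpha^2\qquad(u\in H).
\end{equation}
So $G_j$ converges uniformly to a compactly supported map $G$. By \eqref{eq:affine}, $G=g$ on $D$.

\emph{Step 2: the Lipschitz bound.} By \eqref{eq:affine}, $|\nabla_wG_i|\le C_\kappa\alpha$ on the $5r_i$-neighborhood of $D$. Given $u$ and $j$, let $i\in[0,j]$ be the last index for which $u$ lies in this neighborhood, or $i=-1$ if there is none. Near $u$, the map $G_j$ equals $G_i$ or $G_i+\Delta_{i+1}$. Thus $|\nabla_wG_j|\le C_\kappa\alpha$ everywhere. In the time variable,
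\[
|G(w,t)-G(w,t')|\le C_\kappa\alpha\sum_j\min\{r_j,|t-t'|/r_j\}\le C_\kappa\alpha|t-t'|^{1/2}.
\]

\emph{Step 3: the half derivative.} For $h\in C_c^\infty(H)$ we have
\[
\Dt h(w,t)=c\int\frac{h(w,t)-h(w,t')}{|t-t'|^{3/2}}\,dt',\qquad\|\Dt h\|_\infty\le C\|h\|_\infty^{1/2}\|\partial_th\|_\infty^{1/2}.
\]
Fix $J$ and a ball $B$ of radius $R$. Let $0\le\chi\le1$ be a smooth cutoff, equal to $1$ on $2B$ and supported in $3B$, with $|\partial_t\chi|\le CR^{-2}$. Summing over $0\le j\le J$, write
\[
G_J=\sum_{r_j>R}\Delta_j+(1-\chi)\sum_{r_j\le R}\Delta_j+\sum_{r_j\le R}\chi\Delta_j.
\]

For the first term, apply the inequality above to $\nabla_w\Delta_j$ and $\partial_t\Delta_j$. It shows that $\Dt\Delta_j$ oscillates by at most $C_\kappa\alpha R/r_j$ on $B$. These bounds sum to at most $C_\kappa\alpha$.

The second term is bounded by $C_\kappa\alpha R$ and vanishes on $2B$. By the integral formula, its half derivative is at most $C_\kappa\alpha$ on $B$.

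For the third term, put $h_j=\chi\Delta_j$ and $b_j=\|a_j\|_{L^2(3B)}$. Then $\|h_j\|_2\le r_jb_j$ and $\|\partial_th_j\|_2\le Cb_j/r_j$. For $i\le j$, Plancherel's theorem gives
\[
|\langle\Dt h_i,\Dt h_j\rangle|\le C\|\partial_th_i\|_2\|h_j\|_2\le C2^{i-j}b_ib_j.
\]
By \eqref{eq:atoms}, $\|\Dt\sum h_j\|_2^2\le C\sum b_j^2\le C_\kappa\alpha^2|B|$.

Hence $\|\Dt G_J\|_{\mathrm{BMO}}\le C_\kappa\alpha$ for all $J$. The same Plancherel estimate without the cutoff shows that $\Dt G_J\to\Dt G$ in $L^2$. So the graph of $G$ is regular, with norm at most $C_\kappa\alpha$. This norm is invariant under translations and dilations, and it is at most $\eps$ once $\alpha\le\eps/C_\kappa$.
\end{proof}

\end{document}
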